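\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=32mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Disp}{\mathrm{Disp}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Centralisers and boundaries of systolic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $G$ act geometrically on a systolic complex $X$. Prytu\l a proved that a hyperbolic element of $G$ fixes every point of the systolic boundary exactly when its centraliser has finite index. We give a short proof, valid for all elements of $G$, which uses neither almost extendability nor any metric estimate for good geodesics. We also give short proofs of the two companion results: a hyperbolic element has a canonical pair of fixed points at infinity, and $X$ is almost extendable if it is noncompact.
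\end{abstract}

\maketitle

\section{Introduction}

Systolic complexes are simplicial counterparts of $\CAT$ spaces, in which the curvature bound is replaced by a condition on short cycles in vertex links. They were studied by Chepoi \cite{Ch} as bridged complexes, and the theory of groups acting on them was developed by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. Osajda and Przytycki \cite{OP} equipped a systolic complex $X$ with a boundary $\partial X$. Arbitrary geodesics behave too badly for this purpose, so they singled out a class of \emph{good geodesics} and took as boundary points the asymptoty classes of good geodesic rays.

A geometric action of a group $G$ on $X$ induces an action on $\partial X$, and one may ask for its kernel. For $\CAT$ spaces this question was studied by Ruane \cite{Ru}. For systolic complexes Prytu\l a \cite[Theorem 4.5]{Pr} proved the following statement for hyperbolic $h$. Our main purpose is to give a simpler proof of it.

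\begin{mainthm}[Theorem~\ref{thm:kernel}]\label{A}
Suppose that $G$ acts geometrically on a systolic complex $X$. An element $h\in G$ induces the identity on $\partial X$ if and only if $[G:C_G(h)]<\infty$.
\end{mainthm}

The difficulty is to show that $h$ moves some boundary point when the index is infinite. The route taken in \cite{Pr} is to prove that the good rays from one vertex come uniformly close to every vertex. This rests on the coarse convexity of good geodesics, on the contractibility of balls, and on Osajda's theorem \cite{Os} that $X$ is not simply connected at infinity.

We use none of these, since one well chosen ray is enough. If $C_G(h)$ has infinite index, then its Dirichlet domain is unbounded, and being star-shaped it contains a good ray. This ray meets each orbit of $C_G(h)$ at most once. By the pigeonhole principle, only finitely many orbits consist of vertices that $h$ moves by less than a given amount. So the displacement of $h$ tends to infinity along the ray.

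Both ingredients are old. The pigeonhole argument is Ruane's \cite[Theorem 3.2]{Ru}; it also appears in \cite{Pr}, and in Hosaka's description of the fixed set of an element of a $\CAT$ group as the limit set of its centraliser \cite{Ho2}. Rays in Dirichlet domains are a classical way of showing that a convex cocompact subgroup of infinite index has a smaller limit set; see \cite{Ho1} for results of this kind in Busemann spaces. Our observation is that the combination requires no convexity, and so applies directly to good geodesics.

\medskip
Theorem~\ref{A} does not depend on the other two principal results of \cite{Pr}, but these have short proofs as well. The first is \cite[Proposition 6.2]{Pr}.

\begin{mainthm}[Proposition~\ref{prop:fixed}]\label{B}
Suppose that $G$ acts geometrically on a systolic complex $X$, and let $h\in G$ be hyperbolic. Then $h$ fixes two distinct points $h^{+\infty},h^{-\infty}\in\partial X$ such that, for every vertex $x$, we have $h^{\pm k}\cdot x\to h^{\pm\infty}$ in $X\cup\partial X$ as $k\to\infty$.
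\end{mainthm}

The original proof follows the construction of good geodesics step by step, analyses it inside flats, and appeals to the Flat Torus Theorem \cite{E1} and to the structure of centralisers in systolic groups \cite{OsPr}. Ours uses only the coarse convexity inequality of \cite{OP} and has no case distinction. We pass to the centre of $C_G(h)$, following Gersten and Short \cite{GS} (see also \cite{AB}). There we apply a coarse version of the square root estimate with which Descombes and Lang \cite[Section 5]{DL} construct axes in spaces with convex bicombings.

The last result is \cite[Theorem 3.2]{Pr}.

\begin{mainthm}[Theorem~\ref{thm:ext}]\label{C}
If a noncompact systolic complex admits a geometric group action, then it is almost extendable.
\end{mainthm}

Here we return to Ontaneda's strategy for $\CAT$ spaces \cite{On}, which is based on cohomology with compact supports and which Danielski \cite{Da} has extended to spaces with convex bicombings. Carried out on simplicial chains, it replaces Osajda's theorem by a few lines of homological algebra.

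\subsubsection*{Organisation}
Section~\ref{sec:prelim} lists the facts that we quote. Theorem~\ref{A} is proved in Section~\ref{sec:kernel}, which can be read directly after Subsection~\ref{sub:good}. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{sec:fixed} and~\ref{sec:ext}. No result of \cite{Pr} is used.

\section{Systolic complexes and good geodesics}\label{sec:prelim}

Here we set up notation and state the properties of the boundary on which the proofs rely.

\subsection{Complexes and group actions}
A simplicial complex is \emph{systolic} if it is simply connected and each vertex link is flag and has no induced cycle of length $4$ or $5$. Throughout, $X$ is a locally finite systolic complex with a base vertex $o$, and $d$ is the edge-path metric on its vertices. A \emph{geodesic} is a sequence of vertices $(v_i)$ with $d(v_i,v_j)=|i-j|$.

The group $G$ always acts \emph{geometrically} on $X$, that is, simplicially, cocompactly and with finite vertex stabilisers. Thus there are finitely many orbits of simplices, and only finitely many elements of $G$ move a given vertex by at most a given distance. We write $C_G(S)$ for the centraliser of $S\subset G$. An element is \emph{hyperbolic} if it stabilises no simplex. Its nonzero powers are then hyperbolic too \cite{E2}, so it has infinite order.

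\subsection{The boundary as a set}\label{sub:good}
To each pair of vertices, Osajda and Przytycki assign a sequence of simplices called the Euclidean geodesic. The assignment is symmetric and commutes with automorphisms. A finite geodesic is \emph{good} if each of its subgeodesics stays within a certain universal distance of the Euclidean geodesic between its endpoints. The details will not matter.

\begin{prop}[{\cite[Definition 3.2 and Corollary 3.3]{OP}}]\label{prop:good}
Every pair of vertices is joined by a good geodesic. Subgeodesics, reverses and $G$--translates of good geodesics are good.
\end{prop}

\begin{de}
A geodesic ray is \emph{good} if all its finite subgeodesics are good. Good rays $(v_i)$ and $(w_i)$ are \emph{equivalent} if $\sup_i d(v_i,w_i)<\infty$. The \emph{boundary} $\partial X$ is the set of equivalence classes $[\eta]$, and $G$ acts on it by $g\cdot[\eta]=[g\cdot\eta]$.
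\end{de}

So $h$ fixes the class of $(v_i)$ exactly when $d(v_i,h\cdot v_i)$ is bounded. We shall obtain all our rays from the following form of K\"onig's lemma.

\begin{lem}\label{lem:konig}
Let $\gamma_n$ be good geodesics with a common initial vertex and with lengths tending to infinity. There is a good ray each of whose initial segments is an initial segment of $\gamma_n$ for infinitely many $n$.
\end{lem}

\begin{proof}
By local finiteness, a segment that is initial in infinitely many $\gamma_n$ can be prolonged by one edge to a segment with the same property. Repeating this gives a ray, which is good by Proposition~\ref{prop:good}.
\end{proof}

\subsection{Coarse convexity and the topology}
This subsection is needed only in Sections~\ref{sec:fixed} and~\ref{sec:ext}. For a geodesic $\gamma=(v_0,\dots,v_n)$ and $t\in[0,1]$, put $\gamma[t]=v_{\lfloor tn\rfloor}$.

\begin{thm}[{\cite[Corollary 3.4]{OP}}]\label{thm:OP}
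There is a constant $D$ such that good geodesics $\gamma,\gamma'$ from a common vertex to $y,y'$ satisfy $d(\gamma[t],\gamma'[t])\leqslant t\,d(y,y')+D$ for all $t\in[0,1]$.
\end{thm}

Put $D'=2D+2$. For good geodesics $\gamma$ from $x$ to $y$ and $\gamma'$ from $x'$ to $y'$ it follows that
\begin{equation}\label{eq:convex}
d(\gamma[t],\gamma'[t])\leqslant(1-t)\,d(x,x')+t\,d(y,y')+D'.
\end{equation}
Indeed, take a good geodesic $\beta$ from $x$ to $y'$, and apply Theorem~\ref{thm:OP} to $\gamma,\beta$ at time $t$ and to the reverses of $\beta,\gamma'$ at time $1-t$. Each of the two reversals causes a rounding error of at most $1$.

We need one property of the topology on $X\cup\partial X$ \cite[Section 4]{OP}. Every neighbourhood of $\xi\in\partial X$ contains a \emph{standard neighbourhood} $U(\eta,N,r)$, where $\eta=(v_i)$ is a good ray from $o$ representing $\xi$, $N\geqslant1$ is an integer and $r>D$. This set contains the last vertex of every good geodesic $(o=w_0,\dots,w_m)$ with $m\geqslant N$ and $d(v_N,w_N)\leqslant r$.

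\begin{lem}\label{lem:conv}
If vertices $x_k$ stay within bounded distance of a good ray representing $\xi$, and $d(o,x_k)\to\infty$, then $x_k\to\xi$.
\end{lem}

\begin{proof}
Fix $U(\eta,N,r)$ as above. There are a constant $B$ and indices $n_k\to\infty$ with $d(x_k,v_{n_k})\leqslant B$. Let $(w_i)$ be a good geodesic from $o$ to $x_k$; its length $m_k$ satisfies $|m_k-n_k|\leqslant B$. Put $t=(N+\frac12)/n_k$. For large $k$ we have $\lfloor tn_k\rfloor=\lfloor tm_k\rfloor=N$, and Theorem~\ref{thm:OP} gives $d(v_N,w_N)\leqslant tB+D\leqslant r$.
\end{proof}

\section{Isometries fixing the whole boundary}\label{sec:kernel}

This section contains the whole proof of Theorem~\ref{A}. We first count the orbits of a centraliser on which the displacement is small, and then construct a ray that escapes from them.

\subsection{Displacement sets}
For a finite set $S\subset G$ and $K\geqslant0$, let $\Disp_K(S)$ be the set of vertices $x$ with $d(x,s\cdot x)\leqslant K$ for all $s\in S$. Each function $x\mapsto d(x,s\cdot x)$ is constant on orbits of $C_G(S)$, so $\Disp_K(S)$ is a union of such orbits. The next lemma is essentially Ruane's.

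\begin{lem}\label{lem:disp}
The set $\Disp_K(S)$ consists of finitely many $C_G(S)$--orbits.
\end{lem}

\begin{proof}
It suffices to count the orbits inside a single $G$--orbit $G\cdot x$. If $g\cdot x\in\Disp_K(S)$, then each $g^{-1}sg$ moves $x$ by at most $K$, so the tuple $(g^{-1}sg)_{s\in S}$ has only finitely many possible values. If $g$ and $g'$ give the same tuple, then $g'g^{-1}$ lies in $C_G(S)$ and sends $g\cdot x$ to $g'\cdot x$.
\end{proof}

\subsection{A ray in the Dirichlet domain}

\begin{thm}\label{thm:kernel}
An element $h\in G$ induces the identity on $\partial X$ if and only if $[G:C_G(h)]<\infty$.
\end{thm}

\begin{proof}
Put $H=C_G(h)$. Since $G$ has finite stabilisers and finitely many orbits of vertices, $H$ has finite index exactly when it has finitely many orbits of vertices.

Suppose that the index is finite. Then $d(x,h\cdot x)$ takes finitely many values, and so $h$ fixes the class of every good ray.

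Suppose that the index is infinite. Call a vertex $x$ \emph{minimal} if $d(o,x)\leqslant d(o,g\cdot x)$ for all $g\in H$. Every $H$--orbit contains a minimal vertex, so there are infinitely many of them, and hence there are minimal vertices $x_n$ with $d(o,x_n)\to\infty$. Join $o$ to $x_n$ by a good geodesic. Every vertex $v$ of this geodesic is minimal, because for $g\in H$ we have
\[
d(o,g\cdot v)\geqslant d(o,g\cdot x_n)-d(v,x_n)\geqslant d(o,x_n)-d(v,x_n)=d(o,v).
\]
Lemma~\ref{lem:konig} now gives a good ray $(v_i)$ from $o$ whose vertices are all minimal. The distance from $o$ to the orbit $H\cdot v_i$ is $i$, so these orbits are pairwise distinct. By Lemma~\ref{lem:disp}, each set $\Disp_K(\{h\})$ contains only finitely many $v_i$. Therefore $d(v_i,h\cdot v_i)\to\infty$, and $h$ does not fix the class of this ray.
\end{proof}

\begin{rem}
The proof works for a geometric action on any connected locally finite graph, with any invariant family of geodesics that joins all pairs of vertices and is closed under taking subgeodesics.
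\end{rem}

\section{The canonical pair of fixed points}\label{sec:fixed}

In this section we deduce Theorem~\ref{B} from the fact that good geodesics track the orbits of cyclic subgroups. For $g\in G$ write $|g|=d(o,g\cdot o)$. Then $|gg'|\leqslant|g|+|g'|$ and $d(g\cdot o,g'\cdot o)=|g^{-1}g'|$.

\begin{thm}\label{thm:track}
For each $h\in G$ there is a constant $M$ with the following property. If $n\geqslant1$ and $\gamma$ is a good geodesic from $o$ to $h^n\cdot o$, then $d(\gamma[k/n],h^k\cdot o)\leqslant M$ for $k=0,\dots,n$.
\end{thm}

Before proving this, we show how it yields the fixed points.

\begin{prop}\label{prop:fixed}
Let $h\in G$ have infinite order. Then $h$ fixes distinct points $h^{+\infty},h^{-\infty}\in\partial X$ such that $h^{\pm k}\cdot x\to h^{\pm\infty}$ as $k\to\infty$, for every vertex $x$.
\end{prop}

\begin{proof}
Choose good geodesics $\gamma_n$ from $o$ to $h^n\cdot o$. Their lengths $|h^n|$ tend to infinity. Let $\eta^+$ be a ray given by Lemma~\ref{lem:konig}, and put $h^{+\infty}=[\eta^+]$. By \eqref{eq:convex}, applied to $\gamma_n$ and $h\cdot\gamma_n$, the element $h$ moves every vertex of $\gamma_n$ by at most $|h|+D'$. The same then holds on $\eta^+$, so $h$ fixes $h^{+\infty}$.

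Fix $k\geqslant0$. For every $n>k$ the vertex $\gamma_n[k/n]$ is within $M$ of $h^k\cdot o$, and its index on $\gamma_n$ is at most $k|h|$. Hence $\eta^+$ passes within $M$ of $h^k\cdot o$, and so within $M+d(o,x)$ of $h^k\cdot x$. Lemma~\ref{lem:conv} gives $h^k\cdot x\to h^{+\infty}$. Applying the same argument to $h^{-1}$, we obtain $\eta^-$ and $h^{-\infty}$.

Finally, take $M$ to be valid for both $h$ and $h^{-1}$. The vertex of index $|h^k|$ on $\eta^\pm$ is within $2M$ of $h^{\pm k}\cdot o$. Since $d(h^{-k}\cdot o,h^k\cdot o)=|h^{2k}|\to\infty$, the two rays are not equivalent.
\end{proof}

\subsubsection*{Outline of the proof of Theorem~\ref{thm:track}}
We put $h$ in an abelian subgroup $A$ whose orbit is quasiconvex. The discrepancy between $\gamma[k/n]$ and $h^k\cdot o$ is then recorded by an element $e\in A$. Convexity bounds the powers of $e$ in terms of a random walk on $\langle h\rangle$ with mean zero, so they grow at a uniformly bounded rate. In $A$, this forces $e$ itself to be short.

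\begin{lem}\label{lem:abelian}
For each $h\in G$ there are an abelian subgroup $A\leqslant G$ containing $h$ and a constant $R$ such that every good geodesic with endpoints in $A\cdot o$ lies within distance $R$ of $A\cdot o$.
\end{lem}

\begin{proof}
First let $H=C_G(S)$ for any finite $S\subset G$. Choose $K$ with $o\in\Disp_K(S)$, so that $H\cdot o\subset\Disp_K(S)$. Let $\gamma$ be a good geodesic with endpoints in $H\cdot o$. Applying \eqref{eq:convex} to $\gamma$ and $s\cdot\gamma$ for $s\in S$ shows that $\gamma\subset\Disp_{K+D'}(S)$. By Lemma~\ref{lem:disp} this set lies within some distance $R$ of $H\cdot o$. Approximating the consecutive vertices of $\gamma$ by points of $H\cdot o$, we see also that $H$ is generated by the finite set $\{g\in H:|g|\leqslant2R+1\}$.

In particular $C_G(h)$ has a finite generating set $S$. The group $A=C_G(S)$ is the centre of $C_G(h)$, so it is abelian and contains $h$. The first paragraph applies to it.
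\end{proof}

Fix $h$, $A$ and $R$ as in the lemma, and put $F=D'+2R+1$.

\begin{lem}\label{lem:double}
If $a\in A$ and $m$ is a power of $2$, then $|a|\leqslant|a^m|/m+2F$.
\end{lem}

\begin{proof}
Let $\gamma$ be a good geodesic from $o$ to $a\cdot o$, and let $v=\gamma[\frac12]$. Apply \eqref{eq:convex} to $\gamma$ and to the reverse of $a\cdot\gamma$, which runs from $a^2\cdot o$ to $a\cdot o$. Allowing for rounding, we get $d(v,a\cdot v)\leqslant\frac12|a^2|+D'+1$. Since $A$ is abelian, $a$ moves every vertex of $A\cdot o$ by exactly $|a|$, and one of these vertices is within $R$ of $v$. Thus $|a|\leqslant\frac12|a^2|+F$, and the lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
Put $t=k/n$. Choose $e\in A$ with $d(\gamma[t],h^ke\cdot o)\leqslant R$. We shall show that $|e|\leqslant3F$, which proves the theorem with $M=R+3F$.

For $a\in A$, apply \eqref{eq:convex} to $\gamma$ and to the geodesic of length zero at $h^ka^{-1}\cdot o$. This gives
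\begin{equation}\label{eq:step}
|ae|\leqslant(1-t)\,|ah^{-k}|+t\,|ah^{n-k}|+F.
\end{equation}
Let $Y_1,Y_2,\dots$ be independent random variables, equal to $-k$ with probability $1-t$ and to $n-k$ with probability $t$. Put $Z_m=Y_1+\dots+Y_m$. Then \eqref{eq:step} reads $|ae|\leqslant\Ex|ah^{Y_1}|+F$. Since this holds for all $a$ in the abelian group $A$, we may use it on the factors of $e^m$ one at a time, obtaining
\[
|e^m|\leqslant\Ex|h^{Z_m}|+mF\leqslant|h|\cdot\Ex|Z_m|+mF.
\]
Each $Y_i$ has mean $0$ and variance $k(n-k)\leqslant n^2$, so $\Ex|Z_m|\leqslant n\sqrt m$. By Lemma~\ref{lem:double},
\[
|e|\leqslant\frac{n|h|}{\sqrt m}+3F
\]
whenever $m$ is a power of $2$. Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Almost extendability}\label{sec:ext}

This section is independent of the previous two. We call $X$ \emph{almost extendable} if there is a constant $E$ such that, for all vertices $x$ and $y$, some good ray from $y$ passes within distance $E$ of $x$.

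\begin{thm}\label{thm:ext}
If $X$ is noncompact and $G$ acts geometrically on it, then $X$ is almost extendable.
\end{thm}

We shall cone off $X$ to $y$ along good geodesics, and use a cocycle supported near $x$ to detect infinitely many of them. Two lemmas are needed. Chains and cochains are simplicial, with rational coefficients. The first lemma is a standard fact of group cohomology; compare \cite[Section VIII.6]{Br} and \cite[Proposition B]{On}.

\begin{lem}\label{lem:cocycle}
In some degree $q\geqslant1$ there is a finitely supported cocycle on $X$ that is not the coboundary of a finitely supported cochain.
\end{lem}

\begin{proof}
The action is cocompact with finite stabilisers, so $C_*(X)$ is a bounded complex of finitely generated projective $\Q G$--modules. Its dual $\mathrm{Hom}_{\Q G}(C_*(X),\Q G)$ is isomorphic to the complex of finitely supported cochains: a cochain $\psi$ corresponds to the map $\sigma\mapsto\sum_g\psi(g^{-1}\cdot\sigma)g$. If the dual were exact, it would split, being a bounded complex of projective modules. Dualising again, $C_*(X)$ would be exact, whereas $H_0(X)=\Q$. So the dual has nonzero cohomology in some degree $q$. As $X$ is connected and infinite, it has no nonzero finitely supported $0$--cocycle, and hence $q\geqslant1$.
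\end{proof}

Let $B_r(v)$ be the full subcomplex on the vertices at distance at most $r$ from $v$. A full subcomplex is \emph{convex} if it contains every geodesic between two of its vertices. We use the basic facts that balls in a systolic complex are convex and that nonempty convex subcomplexes are contractible \cite[Section 7]{JS}.

\begin{lem}\label{lem:tube}
For a geodesic $\gamma=(v_0,\dots,v_n)$ and an integer $r\geqslant1$, the subcomplex $N_r(\gamma)=\bigcup_iB_r(v_i)$ is contractible.
\end{lem}

\begin{proof}
If a vertex $u$ is within $r$ of both $v_j$ and $v_i$, where $j<i$, then it is within $r$ of $v_{i-1}$, by convexity of $B_r(u)$. So $B_r(v_i)$ meets the union of the earlier balls in $B_r(v_{i-1})\cap B_r(v_i)$. This intersection is nonempty and convex, hence contractible. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Fix vertices $x$ and $y$. By Lemma~\ref{lem:cocycle} and cocompactness, there are $q\geqslant1$ and $\rho$, independent of $x$ and $y$, and a $q$--cocycle $\varphi$ supported in $B_\rho(x)$ that is not the coboundary of a finitely supported cochain.

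For each vertex $v$ choose a good geodesic $\gamma_v$ from $y$ to $v$. Fix an integer $P\geqslant D+1$. By Theorem~\ref{thm:OP}, if $v$ and $w$ are adjacent then $\gamma_w$ lies within distance $P$ of $\gamma_v$. For each simplex $\sigma$ choose an orientation and a vertex $v\in\sigma$, and put $\gamma_\sigma=\gamma_v$.

We construct linear maps $c\colon C_k(X)\to C_{k+1}(X)$ such that $c(\sigma)$ is supported in $N_{kP+1}(\gamma_\sigma)$ for each $k$--simplex $\sigma$, and
\[
\partial c(v)=v-y\quad(k=0),\qquad\partial c(\sigma)=\sigma-c(\partial\sigma)\quad(k\geqslant1).
\]
For a vertex $v$ let $c(v)$ be the edge path $\gamma_v$. For $k\geqslant1$, the chain $\sigma-c(\partial\sigma)$ is by induction a cycle supported in $N_{kP+1}(\gamma_\sigma)$. By Lemma~\ref{lem:tube} it bounds a chain there, which we take as $c(\sigma)$.

As $\varphi$ vanishes on boundaries, $\varphi(\sigma)=\varphi(c(\partial\sigma))$ for every $q$--simplex $\sigma$. Thus $\varphi$ is the coboundary of $\varphi\circ c$, which must therefore have infinite support. So the support of $c(\tau)$ meets $B_\rho(x)$ for infinitely many $(q-1)$--simplices $\tau$. By local finiteness, infinitely many of the geodesics $\gamma_v$ pass within $E=\rho+(q-1)P+1$ of $x$. Each of them does so within its first $d(y,x)+E$ steps. The good ray from $y$ that Lemma~\ref{lem:konig} extracts from them also passes within $E$ of $x$.
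\end{proof}

\end{document}
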